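\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{DL}{Property DL}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\e{\mathrm{e}}
\newcommand\cN{\mathcal N}
\newcommand\cS{\mathcal S}
\newcommand\eps{\varepsilon}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\scal}[1]{\left\langle #1\right\rangle}
\newcommand{\set}[1]{\left\{ #1\right\}}
\newcommand{\pa}[1]{\left( #1\right)}

\begin{document}

\title[Dynamical consequences of droplet localization]
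{An elementary proof of the dynamical consequences of droplet
localization in the XXZ spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the four theorems of Elgart, Klein and Stolz on
disordered XXZ chains with droplet localization: non-spreading of
information, zero-velocity Lieb-Robinson bounds, general dynamical
clustering, and optimality of the droplet spectrum. An algebraic identity
and a trial state replace the Fourier analysis, propagation estimates and
infinite volume arguments of the original proofs. The clustering theorem
becomes stronger: the decay is exponential rather than stretched
exponential, it holds in trace norm on the whole interval of localization,
and the constant does not depend on the sizes of the supports.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the low energy dynamics of the disordered XXZ spin
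chain in the Ising phase. Its purpose is to derive the known dynamical
consequences of droplet localization by finite dimensional linear algebra.

In the Ising phase every cluster of down spins costs at least a fixed
energy $\Theta_0$. Excited states with energy below $2\Theta_0$ therefore
consist essentially of one cluster, called a droplet \cite{NS,FS}.
Localization of droplets by a random field was proved by Elgart, Klein and
Stolz \cite{EKS1} and by Beaud and Warzel \cite{BW}. In \cite{EKS}, Elgart,
Klein and Stolz took the resulting estimate as a hypothesis, Property DL,
and deduced four theorems from it. Three concern the dynamics in the energy
window of localization. The fourth says that for independent fields this
window cannot extend beyond $2\Theta_0$.

We know of no other proofs of these theorems. The letter \cite{EKS2}
sketches the arguments of \cite{EKS} for two of them, and \cite{St} is a
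survey. Elgart and Klein have since proved slow propagation of information
in any fixed energy interval \cite{EK1,EK2}. Their bounds grow with time,
so they do not contain the results considered here.

The hardest result of \cite{EKS} is general dynamical clustering. It
involves intermediate states above the energy window, about which Property
DL says nothing. These are treated in \cite{EKS} by Hastings' method
\cite{H,HK}, using the finite velocity Lieb-Robinson bound and Gevrey class
filter functions, together with a high energy estimate adapted from
\cite{AKLV}. The optimality theorem also uses Hastings' method. In
addition, it needs a lower bound obtained from the infinite volume Anderson
model and its density of states, which also serves to show that certain
counterterms cannot be omitted.

We prove all four theorems without any of these tools. There are three
ingredients.
\begin{enumerate}
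\item The sum over \emph{all} intermediate states between two observables
$X$ and $Y$ is just the product $XY$. Let $P_0$ be the ground state
projection, and let $X,Y$ have distant supports and zero ground state
expectation. The identity \eqref{identity} writes $XY-XP_0Y-YP_0X$ as four
terms, each of which requires two distant down spins in the initial or the
final state. Hence it is small at low energy, and the states above the
window never have to be examined.
\item A single estimate, \eqref{loc2}, gives both non-spreading and the
Lieb-Robinson bounds. It includes the ground state, so there are no
separate matrix blocks to estimate.
\item Optimality and the need for counterterms follow from Markov's
inequality, applied to down spins placed on two distant intervals where the
field is weak.
\end{enumerate}

Several elements come from \cite{EKS}, whose results we cite by the
numbering of the 2017 arXiv version: the projections $P_\pm^S$, the
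subtraction of the ground state expectation, the approximating observable
of Section~\ref{secnonsp}, and the time average in
Lemma~\ref{lemcounter}. The estimates \eqref{loc1} and \eqref{prod1} are
variants of \cite[Lemmas~3.1 and~3.3]{EKS}. Thus Sections~\ref{secnonsp}
and~\ref{secLR} shorten the original arguments, while
Sections~\ref{secopt} and~\ref{secclust} replace them. The trial states are
of the kind used for the lower bound on Lifshitz tails; see \cite{Ki}. No
result from these works is assumed in the proofs.

Section~\ref{secmodel} contains the definitions and the theorems, and
Section~\ref{secprel} the lemmas. The four theorems are proved in
Sections~\ref{secopt}--\ref{secclust}, in the order in which they are
stated.

\section{Model and results}\label{secmodel}

Fix $\Delta>1$ and $\lambda>0$, put $\Theta_0=1-\frac1\Delta$, and fix
$\beta\ge\frac12\Theta_0$. For $L\in\N$ let $\Lambda=[-L,L]\cap\Z$. On
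$\bigotimes_{i\in\Lambda}\C^2$ consider
\begin{gather}
H=H_\omega^{(L)}=\sum_{i=-L}^{L-1}h_{i,i+1}
+\lambda\sum_{i=-L}^L\omega_i\cN_i+\beta(\cN_{-L}+\cN_L),\label{H}\\
h_{i,i+1}=\tfrac14\pa{1-\sigma_i^z\sigma_{i+1}^z}
-\tfrac1{4\Delta}\pa{\sigma_i^x\sigma_{i+1}^x+\sigma_i^y\sigma_{i+1}^y}.
\notag
\end{gather}
Here $\sigma^{x,y,z}_i$ are the Pauli matrices at site $i$, and
$\cN_i=\frac12(1-\sigma^z_i)$ projects onto a down spin there. The field
$\set{\omega_i}_{i\in\Z}$ is a stationary ergodic sequence whose one-site
law $\mu$ satisfies $\set{0,1}\subset\supp\mu\subset[0,1]$ and
$\mu(\set0)=0$. As in \cite{EKS}, we speak of a \emph{disordered} XXZ chain
in general, and of a \emph{random} XXZ chain when the $\omega_i$ are
independent.

Let $\psi_0$ be the unit vector with all spins up, and $P_0$ the projection
onto it. The operator $h_{i,i+1}$ vanishes on parallel spins, and on
antiparallel spins it is the matrix
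$\frac12\left(\begin{smallmatrix}1&-1/\Delta\\-1/\Delta&1
\end{smallmatrix}\right)\ge\frac12\Theta_0$. This gives $H\psi_0=0$ and the
familiar gap estimate
\begin{equation}\label{gap}
H\ge\tfrac12\Theta_0\Big(\cN_{-L}+\sum_{i=-L}^{L-1}(\cN_i-\cN_{i+1})^2
+\cN_L\Big)\ge\Theta_0(1-P_0),
\end{equation}
since the bracket is twice the number of clusters of down spins.

For a Borel set $K\subset\R$ we write $P_K=\chi_K(H)$, $\bar P_K=1-P_K$,
and $X_K=P_KXP_K$. The set of Borel functions $g:\R\to\C$ with
$\abs g\le\chi_K$ is denoted by $G_K$, and the trace norm by
$\norm{\cdot}_1$. The hypothesis of \cite{EKS} is the following.

\begin{DL}
For some interval $I=[\Theta_0,\Theta_1]$ with $\Theta_1>\Theta_0$, and
some $C<\infty$ and $m>0$, the random variables
$q_{ij}=\sup_{g\in G_I}\norm{\cN_ig(H)\cN_j}_1$ satisfy
\begin{equation}\label{eqDL}
\E\, q_{ij}\le C\e^{-m\abs{i-j}}
\quad\text{for all $L\in\N$ and $i,j\in\Lambda$.}
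\end{equation}
\end{DL}

For a random chain in which $\mu$ has a bounded density, Property DL holds
with any given $\Theta_1\in(\Theta_0,2\Theta_0)$ once $\lambda$ is large
enough \cite[Theorem~2.1]{EKS1}. The threshold $2\Theta_0$ cannot be
exceeded.

\begin{theorem}[Optimality of the droplet spectrum]\label{thmopt}
If a random XXZ chain has Property DL, then $\Theta_1\le2\Theta_0$.
\end{theorem}

Set $I_0=[0,\Theta_1]$ and $\tau_t(X)=\e^{itH}X\e^{-itH}$. A \emph{local
observable} is an operator $X$ together with a nonempty interval
$\cS_X\subset\Lambda$, its support, outside which it acts as the identity.
We put $\dist(X,Y)=\dist(\cS_X,\cS_Y)$. For $S\subset\Lambda$ and real
$r\ge0$ let
\[
S_r=\set{j\in\Lambda:\dist(j,S)\le r},\qquad S^c=\Lambda\setminus S,
\qquad S_r^c=\Lambda\setminus S_r.
\]
From now on $C$ denotes constants that depend only on the two constants in
\eqref{eqDL}. In particular they do not depend on $L$ or on the
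observables.

\begin{theorem}[Non-spreading of information]\label{thmnonsp}
Assume that a disordered XXZ chain has Property DL. For each local
observable $X$ and each $\ell>0$ there are random observables $X_\ell(t)$,
$t\in\R$, with support $(\cS_X)_\ell$, such that
\begin{equation}\label{nonsp}
\E\sup_{t\in\R}\norm{\pa{X_\ell(t)-\tau_t(X)}_{I_0}}_1
\le C\norm X\e^{-m\ell/6}.
\end{equation}
\end{theorem}

In the next two theorems the terms containing $P_0$ are called
\emph{counterterms}. We call them \emph{necessary} if, once they are
deleted, the left hand side stays bounded away from zero along some
sequence of volumes and observables with $\dist(X,Y)\to\infty$ and with
$\norm X,\norm Y,\abs{\cS_X},\abs{\cS_Y}$ bounded, even when the trace norm
is replaced by the operator norm.

\begin{theorem}[Zero-velocity Lieb-Robinson bounds]\label{thmLR}
Assume that a disordered XXZ chain has Property DL. Let $X,Y,Z$ be local
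observables with $d=\dist(X,Y)\ge1$, and let
$d_*=\min\set{d,\dist(X,Z),\dist(Y,Z)}$. Then
\begin{align}
&\E\sup_{t\in\R}\norm{[\tau_t(X_I),Y_I]}_1
\le C\norm X\norm Y\e^{-md/6},\label{LR1}\\
&\E\sup_{t\in\R}\norm{[\tau_t(X_{I_0}),Y_{I_0}]
-\pa{\tau_t(X)P_0Y-YP_0\tau_t(X)}_I}_1\label{LR2}\\
&\hskip150pt\le C\norm X\norm Y\e^{-md/6},\notag\\
&\E\sup_{t,s\in\R}\norm{[[\tau_t(X_{I_0}),\tau_s(Y_{I_0})],Z_{I_0}]}_1
\le C\norm X\norm Y\norm Z\e^{-md_*/6}.\label{LR3}
\end{align}
For a random XXZ chain the counterterms in \eqref{LR2} are necessary.
\end{theorem}

These three results are \cite[Theorems~2.1--2.3]{EKS}, with the rates
$m/16$ and $m/8$ improved to $m/6$. The condition $d\ge1$ is left implicit
in \cite[Theorem~2.3]{EKS}. It is used in the proof given there, and the
bounds are false without it; see Remark~\ref{removerlap}.

To state the last theorem, define the truncated evolution and the
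correlator operator by
\[
\tau_t^K(X)=\e^{itP_KH}X\e^{-itP_KH},\qquad R_K(X,Y)=(X\bar P_KY)_K,
\]
and the commutator with counterterms by
\begin{align*}
[[\tau_t^K(X),Y]]=[\tau_t^K(X),Y]
&-\pa{\tau_t^K(X)P_0Y+\tau_t^K(Y)P_0X}\\
&+\pa{YP_0\tau_t^K(X)+XP_0\tau_t^K(Y)}.
\end{align*}

\begin{theorem}[General dynamical clustering]\label{thmclust}
Assume that a disordered XXZ chain has Property DL. Let $K\subset I$ be a
Borel set, and let $X,Y$ be local observables with $d=\dist(X,Y)\ge1$. Then
\begin{align}
&\E\sup_{t\in\R}\norm{R_K(\tau_t^K(X),Y)
-\pa{\tau_t^K(X)P_0Y+\tau_t^K(Y)P_0X}_K}_1\label{cl1}\\
&\hskip150pt\le C\norm X\norm Y\e^{-md/6},\notag\\
&\E\sup_{t\in\R}\norm{\pa{[[\tau_t^K(X),Y]]}_K}_1
\le C\norm X\norm Y\e^{-md/6}.\label{cl2}
\end{align}
For a random XXZ chain and $K=[\Theta_0,\Theta_2]$ with
$\Theta_0<\Theta_2\le\Theta_1$, the counterterms in both estimates are
necessary.
\end{theorem}

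In \cite[Theorem~2.4]{EKS} these quantities are estimated in operator norm,
for $K=[\Theta_0,\Theta_2]$ with
$\Theta_0<\Theta_2<\min\set{2\Theta_0,\Theta_1}$ and for $\alpha\in(0,1)$,
by a constant times
\[
\pa{1+\ln\min\set{\abs{\cS_X},\abs{\cS_Y}}}\norm X\norm Y
\e^{-\tilde m d^\alpha}.
\]
That bound is trivial for $d=0$, and for $d\ge1$ it follows from
Theorem~\ref{thmclust} with $\tilde m=m/6$.

\section{Preliminaries}\label{secprel}

We abbreviate $Q=P_{I_0}$. By \eqref{gap}, $Q=P_0+P_I$. We use
$\norm{F^*}_1=\norm F_1$ and
$\norm{F_1FF_2}_1\le\norm{F_1}\norm F_1\norm{F_2}$ without comment.

\subsection{Decomposition of local observables}

For $S\subset\Lambda$ let
\[
P_+^S=\prod_{i\in S}(1-\cN_i),\qquad P_-^S=1-P_+^S,
\]
with $P_+^\emptyset=1$. Thus $P_-^S$ projects onto the configurations with
a down spin in $S$. These projections commute with each other and with
observables supported outside $S$. Also $P_-^SP_0=0$, and
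$P_-^S\le P_-^T$ for $S\subset T$.

If $A\cup B=\Lambda$, then $P_+^AP_+^B=P_0$, that is,
\begin{equation}\label{split}
1-P_0=P_-^A+P_+^AP_-^B.
\end{equation}
Consequently, for any operators $F_1,F_2$,
\begin{equation}\label{split2}
\norm{F_1(1-P_0)F_2}_1\le\norm{F_1P_-^A}_1\norm{F_2}
+\norm{F_1}\norm{P_-^BF_2}_1.
\end{equation}

Let $\zeta_X=\scal{\psi_0,X\psi_0}$, and call $X$ \emph{centered} if
$\zeta_X=0$. The observable $X-\zeta_X$ is centered and has norm at most
$2\norm X$. If $X$ has support $S$, then $P_+^SXP_+^S=\zeta_XP_+^S$,
because $P_+^S$ has rank one on the spins in $S$. A centered $X$ therefore
splits as
\begin{equation}\label{decomp}
X=X'+X'',\qquad X'=P_-^SX,\qquad X''=P_+^SX=X''P_-^S.
\end{equation}
Both parts have support $S$ and norm at most $\norm X$, and
$P_0X'=X''P_0=0$.

\subsection{Consequences of Property DL}

For an interval $S\subset\Lambda$, $0\le a\le b$, and $r\ge0$, set
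\begin{gather*}
\eta_S(a,b)=\sum_{i\in S_a}\sum_{j\in S_b^c}q_{ij},\\
\Gamma_S(r)=\eta_S\pa{0,\tfrac r3}+\eta_S\pa{\tfrac r3,\tfrac{2r}3}
+\eta_S\pa{\tfrac{2r}3,r}.
\end{gather*}
Summing \eqref{eqDL} separately over $j$ to the left and to the right of
the interval $S_a$, we get
$\E\,\eta_S(a,b)\le2C\e^{-m(b-a)}\sum_{k,k'\ge0}\e^{-m(k+k')}$. Hence
\begin{equation}\label{EGamma}
\E\,\Gamma_S(r)\le C\e^{-mr/3}.
\end{equation}
This is the only use of Property DL. The next two lemmas hold for each
fixed $\omega\in[0,1]^{\Z}$.

\begin{lemma}\label{lemloc}
Let $S\subset\Lambda$ be an interval, $r\ge0$, and $T\subset S_r^c$. Then
\begin{equation}\label{loc1}
\norm{P_-^TP_-^SQ}_1\le\Gamma_S(r).
\end{equation}
If $X$ is centered with support $S$, and $g\in G_{I_0}$, then
\begin{equation}\label{loc2}
\norm{P_-^Tg(H)XQ}_1\le\norm X\Gamma_S(r).
\end{equation}
\end{lemma}

\begin{proof}
We have $q_{ij}=q_{ji}$. By \eqref{gap} and $\cN_iP_0=0$, replacing $G_I$
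by $G_{I_0}$ does not change $q_{ij}$. Sorting configurations by their
leftmost down spin in a set $A$ gives
$P_-^A=\sum_{i\in A}\cN_iP_+^{\set{k\in A:\,k<i}}$. Therefore
\begin{equation}\label{sumq}
\norm{P_-^Ag(H)P_-^B}_1\le\sum_{i\in A}\sum_{j\in B}q_{ij}
\quad\text{for $A,B\subset\Lambda$ and $g\in G_{I_0}$.}
\end{equation}

Let $U=S_{r/3}$ and $V=S_{2r/3}$. Write $P_-^SQ=P_-^SQ(1-P_0)$ and apply
\eqref{split} to the pair $U^c,U$. With \eqref{sumq} this yields
\begin{align}
\norm{P_-^{V^c}P_-^SQ}_1
&\le\norm{P_-^SQP_-^{U^c}}_1+\norm{P_-^{V^c}QP_-^U}_1\notag\\
&\le\eta_S\pa{0,\tfrac r3}+\eta_S\pa{\tfrac r3,\tfrac{2r}3}.
\label{twothirds}
\end{align}
Since $T\subset V^c$, \eqref{loc1} follows.

Next apply \eqref{split} to the pair $V,V^c$. By \eqref{decomp} we have
$P_+^VX=P_+^VX''P_-^S$, so
\[
(1-P_0)X=P_-^VX+P_+^VX''P_-^{V^c}P_-^S.
\]
As $P_-^Tg(H)=P_-^Tg(H)(1-P_0)$, we obtain
\[
\norm{P_-^Tg(H)XQ}_1\le\norm X
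\pa{\norm{P_-^Tg(H)P_-^V}_1+\norm{P_-^{V^c}P_-^SQ}_1}.
\]
The first term in the bracket is at most $\eta_S(\frac{2r}3,r)$ by
\eqref{sumq}, and the second is bounded in \eqref{twothirds}.
\end{proof}

For local observables with $d=\dist(X,Y)\ge1$ put
\[
\Gamma_{X,Y}=\Gamma_{\cS_X}\pa{\tfrac{d-1}2}
+\Gamma_{\cS_Y}\pa{\tfrac{d-1}2}.
\]
By \eqref{EGamma},
\begin{equation}\label{EGamma2}
\E\,\Gamma_{X,Y}\le C\e^{-md/6}.
\end{equation}

\begin{lemma}\label{lemprod}
Let $X,Y$ be centered local observables with $\norm X,\norm Y\le1$ and
$d=\dist(X,Y)\ge1$. Then
\begin{align}
\norm{\pa{Xg(H)Y}_{I_0}}_1&\le\Gamma_{X,Y}
\quad\text{for all $g\in G_I$,}\label{prod1}\\
\norm{\pa{XY-XP_0Y-YP_0X}_{I_0}}_1&\le3\Gamma_{X,Y}.\label{prod2}
\end{align}
\end{lemma}

\begin{proof}
Let $r=\frac{d-1}2$, $A=(\cS_X)_r^c$ and $B=(\cS_Y)_r^c$. Since $2r<d$, we
have $A\cup B=\Lambda$, $\cS_Y\subset A$ and $\cS_X\subset B$.

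Apply \eqref{split2} with $F_1=QXP_I$ and $F_2=g(H)YQ$. This gives
\[
\norm{\pa{Xg(H)Y}_{I_0}}_1\le\norm{P_-^AP_IX^*Q}_1+\norm{P_-^Bg(H)YQ}_1,
\]
and \eqref{prod1} follows from \eqref{loc2}.

Now decompose $X$ and $Y$ as in \eqref{decomp}. Then $XP_0Y=X'P_0Y''$,
$YP_0X=Y'P_0X''$ and $X''Y'=Y'X''$. Hence
\begin{multline}\label{identity}
XY-XP_0Y-YP_0X\\
=X'Y'+X''Y''+X'(1-P_0)Y''+Y'(1-P_0)X''.
\end{multline}
The projection $P_-^{\cS_X}P_-^{\cS_Y}$ is a left factor of $X'Y'$ and a
right factor of $X''Y''$. So \eqref{loc1} gives
\[
\norm{QX'Y'}_1+\norm{X''Y''Q}_1
\le\Gamma_{\cS_X}(r)+\Gamma_{\cS_Y}(r)=\Gamma_{X,Y}.
\]
For the third term, note that $X'P_-^A=P_-^{\cS_X}P_-^AX'$ and
$P_-^BY''=Y''P_-^BP_-^{\cS_Y}$. By \eqref{split2} and \eqref{loc1},
\[
\norm{QX'(1-P_0)Y''Q}_1
\le\norm{QP_-^{\cS_X}P_-^A}_1+\norm{P_-^BP_-^{\cS_Y}Q}_1\le\Gamma_{X,Y}.
\]
The fourth term is the third with $X$ and $Y$ exchanged.
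\end{proof}

\subsection{Trial states and counterterms}\label{sectrial}

In this subsection the chain is random, and Property DL is not needed.
Given integers $n\ge1$ and $d\ge2$, take $L=d+n$ and
\[
A=[-n+1,0]\cap\Z,\qquad B=[d,d+n-1]\cap\Z.
\]
These intervals have $n$ sites each, lie at distance $d$, and avoid
$\pm L$. Let $\sigma_i^-=\sigma_i^x(1-\cN_i)$, which creates a down spin at
$i$. For $J=A,B$ define
\[
c_J=n^{-1/2}\sum_{i\in J}\sigma_i^-,\qquad\phi_J=c_J\psi_0,\qquad
\phi_{AB}=c_Ac_B\psi_0.
\]
The three vectors are normalized, and $\norm{c_J}\le\sqrt n$. Let $\Omega$
be the event that $\omega_i\le\frac1n$ for all $i\in A\cup B$. Its
probability $p_n=\mu([0,\frac1n])^{2n}$ does not depend on $d$, and is
positive because $0\in\supp\mu$. Put $\eps_n=(1+\lambda)/n$.

\begin{lemma}\label{lemtrial}
On $\Omega$ we have $\scal{\phi_J,H\phi_J}\le\Theta_0+\eps_n$ for $J=A,B$,
and $\scal{\phi_{AB},H\phi_{AB}}\le2(\Theta_0+\eps_n)$.
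\end{lemma}

\begin{proof}
Between the vectors $\sigma_i^-\psi_0$, $\abs i<L$, the matrix elements of
$H$ are $1+\lambda\omega_i$ on the diagonal, $-\frac1{2\Delta}$ for
neighboring sites, and zero otherwise. Thus, on $\Omega$,
\[
\scal{\phi_J,H\phi_J}=1-\frac{n-1}{n\Delta}
+\frac\lambda n\sum_{i\in J}\omega_i\le\Theta_0+\eps_n.
\]
Since $d\ge2$, each term of \eqref{H} acts trivially on $A$ or on $B$. A
term acting trivially on $B$ has the same expectation in the product state
$\phi_{AB}$ as in $\phi_A$. Its expectation in $\phi_B$ equals that in
$\psi_0$, which is zero. The same holds with $A$ and $B$ exchanged, so
$\scal{\phi_{AB},H\phi_{AB}}=\scal{\phi_A,H\phi_A}+\scal{\phi_B,H\phi_B}$.
\end{proof}

\begin{lemma}\label{lemcounter}
Let $K=[\Theta_0,\Theta]$ with $\Theta>\Theta_0$, and fix $n$ with
$\eps_n\le\frac12(\Theta-\Theta_0)$. Let $X=c_A$, $Y=c_B^*$ and
$\Phi=(XP_0Y)_K$. Then $P_0X=YP_0=0$, and for every $d\ge2$
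\[
\E\sup_{t\in\R}\norm{\e^{itH}\Phi-\Phi\e^{-itH}}\ge\E\norm\Phi
\ge\tfrac12p_n.
\]
\end{lemma}

\begin{proof}
The first claim holds because $P_0\sigma_i^-=0$. By \eqref{gap},
\[
H\ge\Theta_0(1-P_0)+(\Theta-\Theta_0)P_{(\Theta,\infty)}.
\]
As $P_0\phi_J=0$, Lemma~\ref{lemtrial} gives
$\norm{P_{(\Theta,\infty)}\phi_J}^2\le\frac12$ on $\Omega$, and so
$\norm{P_K\phi_J}^2\ge\frac12$. Hence
$\norm\Phi=\norm{P_K\phi_A}\norm{P_K\phi_B}\ge\frac12$ on $\Omega$.

In an eigenbasis of $H$, the nonzero matrix elements of
$\e^{-itH}\Phi\e^{-itH}$ oscillate with frequencies $E+E'>0$, where
$E,E'\in K$. Their time averages vanish, so
\[
\Phi=\lim_{u\to\infty}\frac1u\int_0^u
\e^{-itH}\pa{\e^{itH}\Phi-\Phi\e^{-itH}}\,\mathrm dt.
\]
Thus $\norm\Phi\le\sup_t\norm{\e^{itH}\Phi-\Phi\e^{-itH}}$.
\end{proof}

\section{Optimality of the droplet spectrum}\label{secopt}

\begin{proof}[Proof of Theorem~\ref{thmopt}]
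Suppose that $\Theta_1>2\Theta_0$. In the setting of
Section~\ref{sectrial}, fix $n$ so large that
$\kappa=1-2(\Theta_0+\eps_n)/\Theta_1>0$. Since $H\ge\Theta_1(1-Q)$,
Lemma~\ref{lemtrial} gives $\norm{Q\phi_{AB}}^2\ge\kappa$ on $\Omega$. On
the other hand, $\phi_{AB}=P_-^AP_-^B\phi_{AB}$ and $B\subset A_{d-1}^c$.
By \eqref{loc1} and \eqref{EGamma},
\[
p_n\sqrt\kappa\le\E\norm{QP_-^AP_-^B}\le\E\,\Gamma_A(d-1)
\le C\e^{-m(d-1)/3}.
\]
This is false for large $d$.
\end{proof}

\section{Non-spreading of information}\label{secnonsp}

\begin{proof}[Proof of Theorem~\ref{thmnonsp}]
Constants do not evolve and can be added to $X_\ell(t)$, so we may assume
that $X$ is centered and $\norm X\le1$. Put
\[
S=\cS_X,\qquad U=S_{\ell/2},\qquad T=S_\ell^c,\qquad
W=\tau_t(X_{I_0})=(\tau_t(X))_{I_0}.
\]
We have $W=g(H)XQ\e^{-itH}$ with $g(E)=\e^{itE}\chi_{I_0}(E)$, and $W^*$
has the same form with $X^*$ in place of $X$. By \eqref{loc2},
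\begin{equation}\label{ns1}
\norm{W-P_+^{U^c}WP_+^{U^c}}_1
\le\norm{P_-^{U^c}W}_1+\norm{P_-^{U^c}W^*}_1\le2\Gamma_S(\ell/2).
\end{equation}

The projection $P_+^{U^c}$ has rank one on the spins in $U^c$. Hence
$P_+^{U^c}WP_+^{U^c}=\widetilde WP_+^{U^c}$ for an observable
$\widetilde W$ with support $U$ and norm at most $1$. It is centered,
since $\zeta_{\widetilde W}=\zeta_W=\zeta_X=0$. Following \cite{EKS}, set
\[
X_\ell(t)=\widetilde WP_+^{S_\ell\setminus U},
\]
which has support $S_\ell$. Using $P_+^{U^c}=P_+^{S_\ell\setminus U}P_+^T$
and decomposing $\widetilde W$ as in \eqref{decomp}, we get
\begin{align*}
X_\ell(t)-P_+^{U^c}WP_+^{U^c}&=\widetilde WP_+^{S_\ell\setminus U}P_-^T\\
&=P_-^UP_-^T\,\widetilde W'P_+^{S_\ell\setminus U}
+P_+^{S_\ell\setminus U}\widetilde W''\,P_-^TP_-^U.
\end{align*}
Multiply by $Q$ on both sides. Since $T\subset U_{\ell/2}^c$, each of the
two terms then has trace norm at most $\Gamma_U(\ell/2)$ by \eqref{loc1}.
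Together with \eqref{ns1},
\[
\norm{\pa{X_\ell(t)-\tau_t(X)}_{I_0}}_1
\le2\Gamma_S(\ell/2)+2\Gamma_U(\ell/2)\quad\text{for all $t\in\R$.}
\]
Now \eqref{nonsp} follows from \eqref{EGamma}.
\end{proof}

\section{Zero-velocity Lieb-Robinson bounds}\label{secLR}

\begin{proof}[Proof of Theorem~\ref{thmLR}]
Adding constants to $X,Y,Z$ changes neither the commutators nor, since
$P_IP_0=0$, the counterterms. So let $X,Y,Z$ be centered with norms at most
$1$. Write $\hat X=\tau_t(X_{I_0})$, $\hat Y=\tau_s(Y_{I_0})$ and
$\hat Z=Z_{I_0}$. With $g(E)=\e^{i(s-t)E}\chi_I(E)$, \eqref{prod1} gives
\begin{equation}\label{pair}
\big\|\hat XP_I\hat Y\big\|_1=\norm{\pa{Xg(H)Y}_{I_0}}_1\le\Gamma_{X,Y}.
\end{equation}
The corresponding bound holds for any two of the three observables, in
either order, provided their supports are disjoint.

Since $Q=P_0+P_I$ and $P_0\hat XP_0=P_0\hat YP_0=0$, we have
\begin{align}
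\tau_t(X_I)\tau_s(Y_I)&=P_I\big(\hat XP_I\hat Y\big)P_I,\label{id1}\\
\hat X\hat Y&=\hat XP_I\hat Y+\pa{\tau_t(X)P_0\tau_s(Y)}_I,\label{id2}\\
\hat X\hat Y\hat Z&=\big(\hat XP_I\hat Y\big)\hat Z
+\hat XP_0\big(\hat YP_I\hat Z\big),\label{id3}
\end{align}
and likewise for the other orderings. In view of \eqref{pair} and
\eqref{EGamma2}, the identities \eqref{id1} and \eqref{id2} with $s=0$
prove \eqref{LR1} and \eqref{LR2}. If $d_*\ge1$, applying \eqref{id3} to
the four products in the double commutator proves \eqref{LR3}. If $d_*=0$,
use \eqref{id2} instead. Its last term has trace norm at most $1$, because
$P_0$ has rank one. So the double commutator has trace norm at most
$4(\Gamma_{X,Y}+1)$, and \eqref{LR3} holds in this case too.

For a random chain take $X,Y$ from Lemma~\ref{lemcounter} with $K=I$. The
counterterms in \eqref{LR2} then reduce to $\e^{itH}\Phi$, and therefore
\[
\E\sup_{t\in\R}\norm{[\tau_t(X_{I_0}),Y_{I_0}]}
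\ge\tfrac12p_n-Cn\e^{-md/6}.
\]
Letting $d\to\infty$ with $n$ fixed shows that they are necessary.
\end{proof}

\begin{remark}\label{removerlap}
The following example, which is not used elsewhere, shows that
\eqref{LR1}--\eqref{LR3} fail for overlapping supports. Take a random
chain. The states with one down spin form an invariant subspace of
dimension $D=2L+1$. Let $k$ be the rank of $P_I$ on it. Then
$k\ge\sum_J\norm{P_I\phi_J}^2$ for any family of disjoint $n$-site
intervals $J$ avoiding $\pm L$. By the proof of Lemma~\ref{lemcounter},
$\E k\ge cD$ for some $c>0$ and all large $L$.

Let $X,Y,Z$, with support $\Lambda$, be independent Haar unitaries on this
subspace and zero on its complement. Then $X_{I_0}=X_I$, and similarly for
$Y$ and $Z$, and the counterterms vanish. Let $\norm\cdot_2$ be the
Hilbert-Schmidt norm. For $F=F_I$ acting on the subspace, Schur
orthogonality shows that the Haar mean of $\norm{[F,Z_I]}_2^2$ is
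$\frac2D(k\norm F_2^2-\abs{\tr F}^2)$. The means of $\norm{X_I}_2^2$ and
$\abs{\tr X_I}^2$ are $k^2/D$ and $k/D$. Hence $\norm{[X_I,Y_I]}_2^2$ has
mean $2(k^3-k)/D^2$, and $\norm{[[X_I,Y_I],Z_I]}_2^2$ has mean
$4k(k^3-k)/D^3$. Since $\norm F_2^2\le\norm F\norm F_1$, Jensen's
inequality and Fubini's theorem give, for each of the three estimates,
deterministic observables of norm one for which the left hand side grows at
least linearly in $L$.
\end{remark}

\section{General dynamical clustering}\label{secclust}

\begin{proof}[Proof of Theorem~\ref{thmclust}]
Consider the time independent operator
\begin{align}
M(X,Y)&=\pa{X\bar P_KY-XP_0Y-YP_0X}_K\notag\\
&=\pa{XY-XP_0Y-YP_0X}_K-\pa{XP_KY}_K.\label{M}
\end{align}
We have $\e^{itP_KH}=\e^{itH}P_K+\bar P_K$ and $P_0\le\bar P_K$. It follows
that
\begin{equation}\label{static1}
R_K(\tau_t^K(X),Y)-\pa{\tau_t^K(X)P_0Y+\tau_t^K(Y)P_0X}_K=\e^{itH}M(X,Y).
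\end{equation}
Inserting $1=P_K+\bar P_K$ between the factors of the commutator, we get in
the same way
\begin{equation}\label{static2}
\pa{[[\tau_t^K(X),Y]]}_K
=\e^{itH}M(X,Y)-M(Y,X)\e^{-itH}+[\tau_t(X_K),Y_K].
\end{equation}

Since $P_K\bar P_K=P_KP_0=0$, the right hand sides do not change when
constants are added to $X$ and $Y$. So let $X,Y$ be centered with norms at
most $1$. As $P_K\le Q$, Lemma~\ref{lemprod} applies to both terms in
\eqref{M} and gives
\[
\norm{M(X,Y)}_1\le4\Gamma_{X,Y},\qquad\norm{M(Y,X)}_1\le4\Gamma_{X,Y}.
\]
Moreover, \eqref{prod1} with $g(E)=\e^{\mp itE}\chi_K(E)$ gives
$\norm{[\tau_t(X_K),Y_K]}_1\le2\Gamma_{X,Y}$. Thus, for every $t$, the
operators in \eqref{static1} and \eqref{static2} have trace norms at most
$4\Gamma_{X,Y}$ and $10\Gamma_{X,Y}$, respectively. By \eqref{EGamma2},
this proves \eqref{cl1} and \eqref{cl2}.

Finally, for a random chain and $K=[\Theta_0,\Theta_2]$, take $X,Y$ from
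Lemma~\ref{lemcounter}. The counterterms subtracted in \eqref{cl1} and
\eqref{cl2} are then $\e^{itH}\Phi$ and $\e^{itH}\Phi-\Phi\e^{-itH}$,
respectively. If they are deleted, that lemma and the triangle inequality
show that each left hand side is at least $\frac12p_n-Cn\e^{-md/6}$, even
in operator norm. Letting $d\to\infty$ shows that they are necessary.
\end{proof}

\end{document}
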